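\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title[Local estimates for the Hermite eigenfunctions]{A short proof of the sharp local $L^2$ estimates for the Hermite eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Wang-Zhang's sharp $L^2$ bounds for eigenfunctions of $H=-\Delta+|x|^2$ on translated and dilated compact subsets of $\R^n$. We sort the tensor product Hermite functions according to the coordinate in which they move fastest at the center of the set. Orthogonality then reduces the problem to one dimension, and the mean value inequality takes care of the smallest scales. Sharpness follows by projecting a single test function onto the eigenspace. The proof is self-contained. It needs neither Mehler's formula, stationary phase, oscillatory integral operators, nor the estimates of Koch-Tataru.
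\end{abstract}

\maketitle

\section{Introduction}
One way to measure the concentration of an eigenfunction is through its $L^p$ norms, and another is through its mass on small balls. On a compact manifold, Sogge found the optimal bounds of the first kind in \cite{sogge88}. In \cite{sogge16} he showed that a ball of radius $r$, no smaller than the wavelength, carries at most a fraction $O(r)$ of the mass. This paper is about the second question for the Hermite operator $H=-\Delta+|x|^2$ in $\R^n$, where the answer also depends on the position of the ball.

Let $h_k$, $k=0,1,2,\dots$, be the real Hermite functions, normalized in $L^2(\R)$, so that $-h_k''+t^2h_k=(2k+1)h_k$. The products $h_\alpha(x)=\prod_jh_{\alpha_j}(x_j)$ are an orthonormal basis of $L^2(\R^n)$. The eigenvalues of $H$ are $\la^2=2N+n$, $N=0,1,2,\dots$, and the corresponding eigenfunctions are the sums
\begin{equation}\label{expand}
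e_\la=\sum_{|\alpha|=N}c_\alpha h_\alpha .
\end{equation}

\subsection{Global estimates}
After work of Karadzhov \cite{kara} and Thangavelu \cite{thangduke}, Koch-Tataru \cite{kt} obtained the optimal $L^p(\R^n)$ bounds for $p\ne\frac{2n+6}{n+1}$. They deduced them from bounds on dyadic annuli adapted to the sphere $\{|x|=\la\}$. For the remaining exponent, see Jeong-Lee-Ryu \cite{jlrend} when $n\ge3$, and Xie-Zhang \cite{xz} and the references there when $n=2$.

\subsection{Local estimates}
Wang-Zhang \cite{wz} determined how much mass an eigenfunction can have on a ball of any center and radius. For very small and very large radii they rely on \cite{kt}. For the radii in between, they follow \cite{thangduke,jlr} and write the spectral projection as an oscillatory integral. They expand it at two critical points and apply H\"ormander's $L^2$ theorem to the resulting operators. We do not know of another proof.

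For sets centered at the origin, an easier method was already available. Chen-Duong-He-Lee-Yan \cite[Section 2.2]{cdhly}, adapting Bongioanni-Rogers \cite[Theorem 3.3]{br}, proved that
\[
\int_{[-M,M]^n}|e_\la|^2\,dx\ls M\la^{-1}\|e_\la\|_2^2,\qquad M\ge1.
\]
They group the terms of \eqref{expand} by a coordinate $j$ with $\alpha_j\ge|\alpha|/n$, and use orthogonality in the other variables. This is the closest precedent for our argument, and Lemma \ref{orth} below is their device in a general form. What we add is a rule for choosing $j$ that depends on the ball. With this rule, the device gives the sharp bound at every center and at every scale above the local wavelength.

\subsection{Main theorems}
Fix a compact set $B\subset\R^n$ and write $B(\nu,r)=\nu+rB$. Put
\[
\mu=\max\{\la^{-\frac43},1-\la^{-1}|\nu|\},\qquad \ka=\la\mu^{\frac12}.
\]
The length $\ka^{-1}$ is the local wavelength at $\nu$. The following is \cite[Theorem 1]{wz}.

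\begin{theorem}\label{main}
Let $n\ge1$, $|\nu|\le\la$ and $0<r\le\la$. Then
\begin{equation}\label{bound}
\|e_\la\|_{L^2(B(\nu,r))}\le C\Lambda(\la,r,\nu)\|e_\la\|_{L^2(\R^n)},
\end{equation}
where $C$ depends only on $n$ and $B$, and
\[
\Lambda(\la,r,\nu)=\begin{cases}
\ka^{\frac{n-2}2}r^{\frac n2},& r\le\ka^{-1},\\
(r/\ka)^{\frac12},&\ka^{-1}\le r\le\la\mu,\\
(r/\la)^{\frac14},&\la\mu\le r\le\la.
\end{cases}
\]
These bounds are sharp, in the sense of Theorem \ref{sharp}.
\end{theorem}

Adjacent formulas agree at their common endpoint. So moving the two thresholds by constant factors, as the formulation in \cite{wz} allows, only changes $C$.

\begin{theorem}\label{sharp}
Let $B$ be the closed unit ball. There are $c,L>0$, depending only on $n$, such that the following holds for every eigenvalue $\la^2$ with $\la\ge L$ and every $|\nu|\le\la$.
\begin{enumerate}
\item[(a)] If $L/\ka\le r\le\la$, some $e_\la\ne0$ satisfies
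\[\|e_\la\|_{L^2(B(\nu,r))}\ge c\Lambda(\la,r,\nu)\|e_\la\|_2.\]
\item[(b)] If $0<r<L/\ka$, the same is true on a ball $B(\nu',r)$ with $|\nu'|\le\la$ and $|\nu'-\nu|\le L/\ka$. The values of $\mu$ at $\nu$ and $\nu'$ are comparable.
\end{enumerate}
\end{theorem}

The shift in (b) cannot be removed. Indeed, for odd $N$ all eigenfunctions vanish at the origin, so the left side of \eqref{bound} is $O(r^{\frac n2+1})$ when $\nu=0$ and $r\to0$. For a fixed pair $(\nu,r)$, part (a) applies as soon as $\la$ is large. Since $\Lambda$ is doubling in $r$, sharpness extends to every $B$ containing a neighborhood of $0$.

\subsection{Paper structure and proof sketch}
Section 2 contains the facts we need about $h_k$, with proofs, and Section 3 contains the orthogonality lemma. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sharp} in Section 5. Section 6 recovers the $L^p$ consequences.

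\medskip
\noindent\textbf{Proof sketch of Theorem \ref{main}.} Think of $h_\alpha$ as a particle whose squared velocity in the $j$th direction, at the point $\nu$, is $2\alpha_j+1-\nu_j^2$. These numbers add up to $\la^2-|\nu|^2$, so in some direction the particle is fast. It then spends little time in the slab $\{|x_j-\nu_j|\le r\}$, which contains the ball of radius $r$ about $\nu$. On a slab, the terms of \eqref{expand} remain exactly orthogonal. This gives the bound for $r\ge\ka^{-1}$. The case $r=\ka^{-1}$ implies a pointwise bound, which covers the smaller radii.

\subsection{Notations}
We write $X\ls Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ depending only on $n$ and $B$, and $X\approx Y$ if $X\ls Y\ls X$. Also $u_+=\max\{u,0\}$, and $\|\cdot\|_2$ is the $L^2$ norm on the whole space.

\section{One dimensional lemmas}
In this section $k$ is fixed, and
\[
h=h_k,\qquad a=\sqrt{2k+1},\qquad q(t)=a^2-t^2,
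\]
so that $h''+qh=0$. The first lemma is classical; see \cite[Chapter 6]{olver} for the Liouville-Green method and \cite[Lemma 1.5.1]{thang} for bounds of this type. We prove it for completeness.

\begin{lemma}\label{LG}
Let $\xi(t)=\int_0^t\sqrt q$ for $|t|<a$. There are $A_k\approx1$ and $\gamma_k\in\R$ such that
\begin{equation}\label{asym}
h(t)=A_kq^{-\frac14}\big(\cos(\xi(t)+\gamma_k)+O(aq^{-\frac32})\big)\qquad\text{if }q(t)\ge a^{\frac23}.
\end{equation}
Moreover,
\begin{equation}\label{point}
h(t)^2\ls\big(|q(t)|+a^{\frac23}\big)^{-\frac12}\qquad\text{for all }t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
On $(-a,a)$, the function $v=q^{1/4}h$ solves $v_{\xi\xi}+(1+\psi)v=0$, where $\psi=\frac12q^{-2}+\frac54t^2q^{-3}$. Hence $Z=e^{-i\xi}(v-iv_\xi)$ satisfies $Z_\xi=ie^{-i\xi}\psi v$, and
\[
|Z'(t)|\le\psi q^{\frac12}|Z|\le(tq^{-\frac32})'\,|Z|.
\]
By Gronwall's inequality, $|Z(t)-Z(0)|\le2aq^{-3/2}|Z(0)|$ when $q(t)\ge a^{2/3}$. Since $v=\operatorname{Re}(e^{i\xi}Z)$, this is \eqref{asym} with $A_ke^{i\gamma_k}=Z(0)$. Here $A_k^2=ah(0)^2+a^{-1}h'(0)^2\approx1$, by parity and the standard values
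\[
h_{2m}(0)^2=\frac{h_{2m+1}'(0)^2}{4m+2}=\frac{1}{4^m\sqrt\pi}\binom{2m}m\approx(1+m)^{-\frac12}.
\]

Define $t_0\ge0$ by $q(t_0)=a^{2/3}$. By \eqref{asym} and parity, it remains to prove \eqref{point} for $t\ge t_0$. We have $|Z(t_0)|\ls1$ and $h'=q^{1/4}v_\xi+\frac t2q^{-5/4}v$, so $|h(t_0)|\ls a^{-1/6}$ and $|h'(t_0)|\ls a^{1/6}$. The energy $E=h'^2+qh^2$ satisfies $E'=-2th^2$ and vanishes at infinity. Thus
\[
E(t)=2\int_t^\infty uh(u)^2\,du\le E(t_0)\ls a^{\frac13},\qquad t\ge t_0.
\]
The interval $[t_0,a]$ has length at most $a^{-1/3}$, and $h'^2\le E$ there. So $|h|\ls a^{-1/6}$ on it, as required. On $[a,\infty)$ the function $h^2$ is convex and tends to $0$, so it is nonincreasing. Therefore, for $t\ge a$,
\[
\big(|q(t)|+a^{\frac23}\big)h(t)^2\le2\int_a^tuh(u)^2\,du+a^{\frac23}h(a)^2\ls a^{\frac13}\le\big(|q(t)|+a^{\frac23}\big)^{\frac12}.\qedhere
\]
\end{proof}

\begin{lemma}\label{interval}
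For all $s\in\R$ and $r>0$,
\[
\int_{s-r}^{s+r}h(t)^2\,dt\ls\frac r{\sqrt{W(a,s)}},\qquad\text{where }W(a,s)=(a^2-s^2)_++ar+a^{\frac23}.
\]
\end{lemma}

\begin{proof}
By \eqref{point}, the integral is $O(ra^{-1/3})$. It is also $O((r/a)^{1/2})$, because $|q(t)|\ge a\,\big||t|-a\big|$. These two bounds suffice unless $a^2-s^2\ge6ar$. In that case $r\le a$ and $|s|\le a$, so on the interval $q\ge a^2-s^2-3ar\ge\frac12(a^2-s^2)$. Then \eqref{point} gives the third bound $O(r(a^2-s^2)^{-1/2})$.
\end{proof}

\section{The orthogonality lemma}

\begin{lemma}\label{orth}
For $e_\la$ as in \eqref{expand} and any intervals $I_1,\dots,I_n$,
\[
\int_{I_1\times\dots\times I_n}|e_\la|^2\,dx\le n\sum_{|\alpha|=N}|c_\alpha|^2\min_{1\le j\le n}\int_{I_j}h_{\alpha_j}(t)^2\,dt.
\]
\end{lemma}

\begin{proof}
For each $\alpha$, choose $j(\alpha)$ attaining the minimum, and let $f_j=\sum_{j(\alpha)=j}c_\alpha h_\alpha$. Two different multi-indices of length $N$ must differ in some entry other than the $j$th. So the corresponding functions $h_\alpha$ are orthogonal on the slab $\{x_j\in I_j\}$, and
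\[
\int_{\{x_j\in I_j\}}|f_j|^2\,dx=\sum_{j(\alpha)=j}|c_\alpha|^2\int_{I_j}h_{\alpha_j}(t)^2\,dt.
\]
The box lies in each of the $n$ slabs, and $|e_\la|^2\le n\sum_j|f_j|^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Assume that $\|e_\la\|_2=1$. For $x\in\R^n$, define $\ka(x)>0$ by
\[
\ka(x)^2=\max\{\la^{\frac23},\la(\la-|x|)\}.
\]
Then $\ka(\nu)=\ka$ and $\la^2-|x|^2\le2\ka(x)^2$. The function $\ka(x)^2$ is $\la$-Lipschitz and is at least $\la^{2/3}$. Hence $|x-y|\le R/\ka(y)$ implies $|\ka(x)^2-\ka(y)^2|\le R\la^{2/3}$, and so
\begin{equation}\label{slow}
(1+R)^{-1}\le\frac{\ka(x)^2}{\ka(y)^2}\le1+R\qquad\text{if }|x-y|\le R/\ka(y).
\end{equation}

\medskip
\noindent\textbf{Step 1: The mass of a ball.} We claim that for all $y\in\R^n$ and $r>0$,
\begin{equation}\label{key}
\int_{|x-y|\le r}|e_\la|^2\,dx\ls\frac r{\sqrt{\ka(y)^2+\la r}}.
\end{equation}
Let $|\alpha|=N$ and $a_j=\sqrt{2\alpha_j+1}$. Since $\sum a_j^2=\la^2$, we have $\sum a_j\ge\la$ and $\sum a_j^{2/3}\ge\la^{2/3}$. Therefore
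\[
\sum_{j=1}^nW(a_j,y_j)\ge(\la^2-|y|^2)_++\la r+\la^{\frac23}\ge\ka(y)^2+\la r.
\]
So $W(a_j,y_j)\ge\frac1n(\ka(y)^2+\la r)$ for at least one $j$. Now \eqref{key} follows from Lemmas \ref{interval} and \ref{orth} with $I_j=[y_j-r,y_j+r]$.

\medskip
\noindent\textbf{Step 2: The pointwise bound.} We use the standard trick of adding a variable. Fix $y$ and let $K=\ka(y)$. For $|x-y|\le1/K$, \eqref{slow} gives $\la^2-|x|^2\le4K^2$, so
\[
\Delta|e_\la|^2=2|\nabla e_\la|^2-2(\la^2-|x|^2)|e_\la|^2\ge-8K^2|e_\la|^2.
\]
Thus $|e_\la(x)|^2\cosh(3K\tau)$ is subharmonic in $(x,\tau)$ on the ball of radius $1/K$ about $(y,0)$ in $\R^{n+1}$. The mean value inequality and \eqref{key} give
\begin{equation}\label{sup}
|e_\la(y)|^2\ls K^n\int_{|x-y|\le1/K}|e_\la|^2\,dx\ls\ka(y)^{n-2}.
\end{equation}

\medskip
\noindent\textbf{Step 3: The three ranges.} Choose $R\ge1$ with $B\subset\{|x|\le R\}$. By \eqref{key} with center $\nu$ and radius $Rr$,
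\[
\|e_\la\|^2_{L^2(B(\nu,r))}\ls\min\{r/\ka,(r/\la)^{\frac12}\}.
\]
This is \eqref{bound} in the second and third ranges. If $r\le\ka^{-1}$, then $\ka(y)\approx\ka$ on $B(\nu,r)$ by \eqref{slow}. Integrating \eqref{sup} gives $\|e_\la\|^2_{L^2(B(\nu,r))}\ls\ka^{n-2}r^n$, which is \eqref{bound} in the first range. \qed

\section{Proof of the sharpness}
Let $B$ be the closed unit ball. Since $H$ commutes with rotations, we may take $\nu=(s,0,\dots,0)$ with $0\le s\le\la$. Write $x=(x_1,x')$. When $n=1$, the variable $x'$ and the function $g$ below are omitted, and $m=0$.

\subsection{Eigenfunctions concentrated on a tube}
Our tubes have the same shape as those in \cite[Section 5]{wz}, which build on the examples of \cite{kt}. Instead of summing Hermite functions with matching phases, we argue by duality, as for the Knapp example.

\begin{proposition}\label{tube}
There are $\eps\in(0,\frac14)$ and $L\ge8$, depending only on $n$, with the following property. Let $0<r\le\la$ and $\rho=\sqrt{\la(\la-s+r)}$, and suppose that $\rho r\ge L$. Set
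\[
I=[s-\tfrac r2,s-\tfrac r2+\eps r],\qquad\delta=(r/\rho)^{\frac12},\qquad T=I\times\{|x'|\le\delta\}.
\]
Then $T\subset B(\nu,r)\cap\{|x|\le\la\}$, and some $e_\la\ne0$ satisfies
\[
\|e_\la\|_{L^2(T)}^2\gs(r/\rho)\|e_\la\|_2^2.
\]
\end{proposition}

\begin{proof}
Note that $r^2\le\la r\le\rho^2\le2\la^2$. Hence $\delta\le\min\{1,r/2\}$ and $\rho^2\ge L$. For $t\in I$ we have $\la/2\le\la+t\le2\la$ and $\rho^2/(4\la)\le\la-t\le\rho^2/\la$, so
\[
\rho^2/8\le Q(t):=\la^2-t^2\le2\rho^2.
\]
These facts give the inclusion for $T$.

Let $t_*$ be the left endpoint of $I$ and put $\Theta(t)=\int_{t_*}^t\sqrt Q$. Fix $g_0\in C_0^\infty(\{|x'|<1\})$ with $\|g_0\|_2=1$. Our test function, supported in $T$, is
\[
f(x)=\phi(x_1)g(x'),\qquad\phi=\mathbf 1_I\,\Theta'e^{i\Theta},\qquad g(x')=\delta^{-\frac{n-1}2}g_0(x'/\delta).
\]

\medskip
\noindent\textbf{Step 1: The transverse factor.} Let $h_\beta$ be the Hermite basis of $L^2(\R^{n-1})$. Since $\delta\le1$,
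\[
\sum_\beta(2|\beta|+n-1)|\langle g,h_\beta\rangle|^2=\|\nabla g\|_2^2+\big\||x'|g\big\|_2^2\le C_0\rho/r
\]
with $C_0=C_0(n)$. By Chebyshev's inequality, the set $G$ of all $\beta$ with $2|\beta|+n-1\le2C_0\rho/r$ satisfies $\sum_{\beta\in G}|\langle g,h_\beta\rangle|^2\ge\frac12$.

\medskip
\noindent\textbf{Step 2: The longitudinal factor.} Let $\beta\in G$, $m=2|\beta|+n-1$ and $k=N-|\beta|$. Until $\eps$ and $L$ are chosen, the implicit constants do not depend on them. For large $L$ we have $m\le2C_0\rho^2/L\le\rho^2/16<\la^2$, so $k\ge0$. In the notation of Section 2, $q=Q-m\approx\rho^2$ on $I$, and there
\[
aq^{-\frac32}\ls\la\rho^{-3}\le L^{-1},\qquad|q'|/q\ls\la\rho^{-2}\le r^{-1},\qquad|\xi'-\Theta'|\ls m/\rho\ls r^{-1}.
\]
By the first bound, \eqref{asym} applies on $I$. By the other two, $\log q$ and $\xi-\Theta$ vary by $O(\eps)$ on $I$. Thus
\[
h_k(t)=b_k\big(\cos(\Theta(t)+\theta_k)+O(\eps+L^{-1})\big),\qquad t\in I,
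\]
with constants $b_k\approx\rho^{-1/2}$ and $\theta_k\in\R$. Let $J=\int_I\Theta'\approx\eps\rho r\ge\eps L$. Substituting $u=\Theta(t)$, we get
\[
\langle\phi,h_k\rangle=b_k\Big(\tfrac12Je^{-i\theta_k}+O(1+\eps J+J/L)\Big).
\]
Now fix $\eps$ small and then $L$ large, so that $|\langle\phi,h_k\rangle|\ge b_kJ/4$. Since $\|\phi\|_2^2\approx\rho J$, we obtain
\[
|\langle\phi,h_k\rangle|^2\gs J\rho^{-2}\|\phi\|_2^2\approx(r/\rho)\|\phi\|_2^2.
\]

\medskip
\noindent\textbf{Step 3: Duality.} Let $e_\la$ be the orthogonal projection of $f$ onto the eigenspace. By Steps 1 and 2,
\[
\|e_\la\|_2^2\ge\sum_{\beta\in G}|\langle\phi,h_{N-|\beta|}\rangle|^2|\langle g,h_\beta\rangle|^2\gs(r/\rho)\|f\|_2^2.
\]
Also $\|e_\la\|_2^2=\langle e_\la,f\rangle\le\|e_\la\|_{L^2(T)}\|f\|_2$. Hence
\[
\frac{\|e_\la\|_{L^2(T)}}{\|e_\la\|_2}\ge\frac{\|e_\la\|_2}{\|f\|_2}\gs(r/\rho)^{\frac12}.\qedhere
\]
\end{proof}

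\subsection{Proof of Theorem \ref{sharp}}
Take $L$ from Proposition \ref{tube}.

\medskip
\noindent\textbf{Case 1: $L/\ka\le r\le\la$.} We have $\ka^2\le\rho^2\le\ka^2+\la r$. Only the lower bound in the case $\ka^2=\la^{2/3}$ needs comment, and then $\rho^2\ge\la r\ge\la/\ka=\ka^2$. So $\rho r\ge L$, and Proposition \ref{tube} gives (a), because
\[
r/\rho\ge r(\ka^2+\la r)^{-\frac12}\approx\Lambda(\la,r,\nu)^2.
\]

\medskip
\noindent\textbf{Case 2: $r<r_0:=L/\ka$.} Since $\la\ge L$ and $\ka\ge1$, we have $r_0\le\la$. Also $\la r_0\le L\ka^2$. So Case 1 with radius $r_0$ gives a normalized $e_\la$ with mass $\gs\ka^{-2}$ on a tube $T\subset B(\nu,r_0)\cap\{|x|\le\la\}$. Cover $T$ by $O((r_0/r)^n)$ balls of radius $r$ with centers in $T$. On one of them, say $B(\nu',r)$,
\[
\|e_\la\|^2_{L^2(B(\nu',r))}\gs\ka^{-2}(r/r_0)^n\approx\ka^{n-2}r^n\approx\Lambda(\la,r,\nu)^2.
\]
Finally, $\ka(\nu')\approx\ka$ by \eqref{slow}. This proves (b). \qed

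\section{Further discussions}
The local $L^p$ bounds of \cite{wz} go beyond \cite{kt} when $\ka^{-1}\ll r\ll\la\mu$ and $p<p_c:=\frac{2n+2}{n-1}$, where $p_c=\infty$ if $n=1$. As in \cite{wz}, they follow from Theorem \ref{main} by interpolation. For this purpose only, we quote the following case of Koch-Tataru \cite[Theorem 3]{kt}: for $n\ge2$ and $\la^{-4/3}\le\mu\le1$,
\begin{equation}\label{KT}
\|e_\la\|_{L^{p_c}(\{\la-|x|\approx\la\mu\})}\ls(\la\mu^{\frac12})^{\frac1{p_c}-\frac12}\|e_\la\|_2.
\end{equation}
For $n=1$ this is \eqref{sup}.

\begin{corollary}\label{Lp}
Let $B\subset\{|x|\le R\}$ with $R\ge1$, and let $\ka^{-1}\le r\le\la\mu/(2R)$. Then for $2\le p\le p_c$,
\[
\|e_\la\|_{L^p(B(\nu,r))}\ls(\ka/r)^{\frac{n-1}4-\frac{n+1}{2p}}\ka^{\frac1p-\frac12}\|e_\la\|_2.
\]
If $B$ is the unit ball and $r\ge L/\ka$, some $e_\la\ne0$ attains this bound up to a constant.
\end{corollary}

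\begin{proof}
The conditions on $r$ force $\mu>\la^{-4/3}$, so $\la-|x|\approx\la\mu$ on $B(\nu,r)$. The case $p=2$ is Theorem \ref{main} and the case $p=p_c$ is \eqref{KT}. H\"older's inequality gives the others. In Proposition \ref{tube} we now have $\rho\approx\ka$ and $|T|\approx\ka(r/\ka)^{\frac{n+1}2}$. The lower bound follows from $\|e_\la\|_{L^p(T)}\ge|T|^{\frac1p-\frac12}\|e_\la\|_{L^2(T)}$.
\end{proof}

Taking $\nu=0$ and $r=1$ gives \cite[Theorem 2]{wz} for $p\le p_c$. The upper bounds in the other ranges of \cite[Theorem 3]{wz} are derived there from \cite{kt} alone, so their proofs are unaffected.

\begin{thebibliography}{99}

\bibitem{br} B. Bongioanni and K. M. Rogers, \emph{Regularity of the Schr\"odinger equation for the harmonic oscillator}, Ark. Mat. 49 (2011), 217--238.

\bibitem{cdhly} P. Chen, X. T. Duong, D. He, S. Lee and L. Yan, \emph{Almost everywhere convergence of Bochner-Riesz means for the Hermite operators}, Adv. Math. 392 (2021); arXiv:2006.05689.

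\bibitem{jlr} E. Jeong, S. Lee and J. Ryu, \emph{Bounds on the Hermite spectral projection operator}, J. Funct. Anal. 286 (2024), 110175.

\bibitem{jlrend} E. Jeong, S. Lee and J. Ryu, \emph{Endpoint eigenfunction bounds for the Hermite operator}, J. Eur. Math. Soc., DOI 10.4171/JEMS/1495.

\bibitem{kara} G. E. Karadzhov, \emph{Riesz summability of multiple Hermite series in $L^p$ spaces}, Math. Z. 219 (1995), 107--118.

\bibitem{kt} H. Koch and D. Tataru, \emph{$L^p$ eigenfunction bounds for the Hermite operator}, Duke Math. J. 128 (2005), 369--392.

\bibitem{olver} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{sogge88} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), 123--138.

\bibitem{sogge16} C. D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivi\`ere}, Adv. Math. 289 (2016), 384--396.

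\bibitem{thang} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Princeton University Press, 1993.

\bibitem{thangduke} S. Thangavelu, \emph{Hermite and special Hermite expansions revisited}, Duke Math. J. 94 (1998), 257--278.

\bibitem{wz} X. Wang and C. Zhang, \emph{Sharp local $L^p$ estimates for the Hermite eigenfunctions}, arXiv:2308.11178.

\bibitem{xz} G. Xie and C. Zhang, \emph{Sharp endpoint eigenfunction estimates for the two-dimensional Hermite operator}, arXiv:2608.08423.

\end{thebibliography}
\end{document}
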